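\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4}

\newcommand{\isd}{\stackrel{d}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\uA}{{\underline{A}}}
\newcommand{\ta}{{\tilde{a}}}
\newcommand{\tb}{{\tilde{b}}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A bijective proof of the fixed-point theorem\\ for multi-class queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin and Prabhakar extended Burke's theorem to priority queues with
Bernoulli-geometric service batches, by constructing multi-class arrival
processes whose law is preserved by the server. We give a short,
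self-contained proof of their theorem. The services of two queues in tandem
are written as a word of brackets, and the \textit{interchangeability} of the
servers is obtained by reversing a finite list of integers read from this
word. The argument needs neither reversibility nor the equilibrium law of the
queue, and it proves the one-class theorem along with the others.
\end{abstract}

\section{Introduction}

By Burke's theorem \cite{Burke}, a Poisson stream of customers is still
Poisson after passing through a stable exponential server. An arrival law
which is reproduced in this way is called a \textit{fixed point}. Martin and
Prabhakar \cite[Theorem 7.1]{MP} found fixed points with any number of priority
classes, for a discrete-time server whose service batches are
Bernoulli-geometric. Their construction adds one class at a time, by turning
the unused services of a queue into new customers. Our purpose is to give a
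simpler proof of this theorem, for its full range of parameters.

For Bernoulli and Poisson servers the result goes back to the work of Ferrari
and Martin on multi-type particle systems \cite{FM07,FM09}. Analogous results
for other models have since been proved by intertwining \cite{FS} and by the
Yang--Baxter equation \cite{ANP}. McKeown \cite{McK} applies the theorem of
\cite{MP} to first-passage percolation, and gives versions for two further
queueing maps.

The proof in \cite{MP} is an induction on the number of classes. It combines
the behaviour of a saturated queue with \textit{interchangeability}: the law
of the output of two servers in tandem does not depend on their order. We keep
this plan. Its difficult part is interchangeability, which was discovered for
exponential servers by Weber \cite{Weber}. To prove it for batches, Martin and
Prabhakar extend a coupling of Tsoucas and Walrand \cite{TW}. They begin with
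Martin's reversibility theorem \cite{Martin}, which comes from finding the
equilibrium queue-length law and checking detailed balance. They then enlarge
the probability space to include a service process for the time-reversed queue,
and compare the two tandems through a variational formula. A coupling based on
the Burke property is also used in \cite{BEMSS} to permute the parameters of
exponential last-passage percolation.

Here these steps are replaced by an explicit involution on finite words. The
only outside fact we need is that an integer random walk with non-negative
mean either returns to its starting point or tends to $+\infty$. In particular
the one-class theorem is a consequence of the argument, as it was for Weber in
the exponential case.

Several of the ideas have earlier sources. When services occur singly, our map
is the involution of Lascoux and Sch\"utzenberger \cite{LS}. Cyclic versions of
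that involution were used to exchange the rows of multiline queues on a ring by
Aas, Grinberg and Scrimshaw \cite{AGS} and, with multiple occupancy, by
Mandelshtam and Scrimshaw \cite{MS}; see also \cite{DMO} for geometric batches
and the RSK correspondence. The map for multiple occupancy can change the
number of non-empty batches, on which a Bernoulli-geometric likelihood depends.
The role of this number in the likelihood of a busy period is explained in
\cite[Section 4.5]{Martin}. Our Lemma \ref{deletion} is a finite form of the
pathwise invariance used in \cite{TW,MP}, with a direct proof. The ingredient
which appears to be new is Lemma \ref{involution}, an involution which does
preserve the number of non-empty batches.

Section \ref{guide} describes the idea for the $./M/1$ queue. Sections
\ref{model} and \ref{bergeom} set up the model, and Section \ref{inter} states
the interchangeability result. From it we deduce the main result, Theorem
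\ref{main}, in Section \ref{fixed}. The involution is constructed in Section
\ref{interproof}, and Section \ref{examples} discusses special cases.

\section{A guide to the $./M/1$ case}\label{guide}

This section is informal, and the proofs do not rely on it. Take two
exponential servers in tandem, with rates $x$ and $y$, and run them from empty
over a bounded interval. List the service times in order, writing an opening
bracket $\op$ for the first server and a closing bracket $\cl$ for the second.
After brackets have been matched in the usual way, those left over read
$\cl^i\op^j$. They turn out to have no influence on the output of the tandem,
whatever the arrivals. So we may replace them by $\cl^j\op^i$; this is the
Lascoux--Sch\"utzenberger involution. It exchanges the total numbers of the two
kinds of bracket. The likelihood of a word is proportional to
$x^{\#\op}y^{\#\cl}$, so the effect is to exchange the rates.

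With batch services, the likelihood has a further factor for each non-empty
batch, and flipping brackets one by one may split a batch in two. We will
therefore move the unmatched brackets in whole groups.

\section{Batch queues with several classes}\label{model}

We use the model of \cite{MP}. Let $\NN=\{0,1,2,\dots\}$. In slot $n\in\ZZ$,
first $A(n)$ customers join the queue, and then up to $S(n)\in\NN$ customers
are served. The queue length at the start of the slot and the number of
departures in it are
\begin{equation}\label{Ddef}
X(n)=\sup_{u\leq n}\sum_{r=u}^{n-1}\big(A(r)-S(r)\big),
\qquad
D(n)=\min\big(X(n)+A(n),\,S(n)\big).
\end{equation}
We write $D=D(A,S)$. We allow $A(n)\in\NN\cup\{\infty\}$, and denote by
$\infty$ the arrival process which is infinite in every slot. Thus
$D(\infty,S)=S$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $A^{(k)}\uparrow A$ pointwise, then
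$D(A^{(k)},S)\uparrow D(A,S)$ pointwise.
\item[(ii)] If $A$ and $S$ are independent i.i.d.\ sequences with
$\EE S(0)\leq\EE A(0)<\infty$, then $D(A,S)=S$ almost surely.
\end{itemize}
\end{lemma}

\noindent\textit{Proof:}
Increasing limits commute with the finite sums, the supremum and the minimum
in (\ref{Ddef}), which gives (i). For (ii), note that $D(n)=S(n)$ as soon as
$\sum_{r=u}^{n}(A(r)-S(r))\geq0$ for some $u\leq n$. Such a $u$ exists almost
surely, by the strong law if the summands have positive mean, and by the
recurrence of centred random walks on $\ZZ$ \cite{CF} if they have mean zero.
$\hfill\square$

\medskip

Now let there be classes $1,\dots,m$, with smaller labels served first. The
customers of classes $1,\dots,r$ are never delayed by the others, so together
they form a one-class queue. We therefore record a multi-class process by its
cumulative counts $\uA=(A^{\leq1},\dots,A^{\leq m})$, where $A^{\leq r}$ counts
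the customers of class at most $r$. In these coordinates the priority queue is
the map
\[
D(\uA,S)=\big(D(A^{\leq1},S),\dots,D(A^{\leq m},S)\big).
\]

\section{Bernoulli-geometric servers}\label{bergeom}

For $p,\alpha\in(0,1]$, the law $\Ber(p)\Geom(\alpha)$ gives mass $1-p$ to $0$
and mass $p\alpha(1-\alpha)^{k-1}$ to each $k\geq1$. Its mean is
$\lambda=p/\alpha$. Put
\[
c=c(p,\alpha)=\frac{p\alpha}{(1-p)(1-\alpha)}\in(0,\infty].
\]
With $\lambda$ held fixed, $c$ increases continuously from $0$ to $\infty$ as
$\alpha$ increases from $0$ to $\min(1,1/\lambda)$. So each pair $(c,\lambda)$
determines exactly one such law $\nu_{c,\lambda}$, and
$\nu_{c,\lambda}\to\nu_{\infty,\lambda}$ pointwise as $c\to\infty$. We let
$\nu_{c,0}$ be the point mass at $0$. A \textit{$(c,\lambda)$-process} is an
i.i.d.\ sequence indexed by $\ZZ$ with marginal $\nu_{c,\lambda}$.

The property of these laws that matters is that, for $c<\infty$,
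\begin{equation}\label{weight}
\nu_{c,\lambda}(k)=\nu_{c,\lambda}(0)\,c^{\mathbf{1}\{k>0\}}\,x^k,
\qquad k\in\NN,
\end{equation}
where $x=1-\alpha$. (For $\lambda=0$ take $x=0$, with $0^0=1$.)

\section{Interchangeability}\label{inter}

The next statement is \cite[Theorem 6.2]{MP}, with infinite arrivals allowed.
We prove it in Section \ref{interproof}.

\begin{theorem}\label{interthm}
Let $S$ be a $(c,\mu)$-process, $S'$ a $(c,\mu')$-process, and $\uA$ any
multi-class arrival process, the three being independent. Then
\[
D(D(\uA,S),S')\isd D(D(\uA,S'),S).
\]
\end{theorem}

\section{Multi-class fixed points}\label{fixed}

Fix $c\in(0,\infty]$ and $\lambda_1,\lambda_2,\ldots\geq0$. Let
$S_1,S_2,\dots$ be independent, with $S_m$ a
$(c,\lambda_1+\dots+\lambda_m)$-process. The construction of \cite{MP} starts
from $\uA_1=S_1$. To obtain $\uA_m$, one feeds $\uA_{m-1}$ to the server $S_m$,
and adds to the departures a customer of class $m$ for each unused service.
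All $m$ classes together then make up $S_m$, so in cumulative coordinates
\begin{equation}\label{construction}
\uA_m=\big(D(\uA_{m-1},S_m),\,S_m\big)=D\big((\uA_{m-1},\infty),\,S_m\big).
\end{equation}
This holds for $m=1$ too, if $\uA_0$ is the vector with no coordinates. The law
of $\uA_m$ is denoted by $F_{m,c,\lambda_1,\dots,\lambda_m}$.

\begin{theorem}[Martin and Prabhakar]\label{main}
Let $S$ be a $(c,\mu)$-process, with $\lambda_1+\dots+\lambda_m\leq\mu$. If
$\uA$ has law $F_{m,c,\lambda_1,\dots,\lambda_m}$ and is independent of $S$,
then $D(\uA,S)\isd\uA$.
\end{theorem}

\noindent\textit{Proof:}
We may take $\uA=\uA_m$, with $S$ independent of $S_1,\dots,S_m$. We use
induction on $m$; there is nothing to prove for $m=0$. For $m\geq1$,
\begin{align*}
D(\uA_m,S)
&=D\big(D((\uA_{m-1},\infty),S_m),\,S\big)
&&\text{by (\ref{construction})}\\
&\isd D\big(D((\uA_{m-1},\infty),S),\,S_m\big)
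&&\text{by Theorem \ref{interthm}}\\
&=\big(D(D(\uA_{m-1},S),S_m),\,D(S,S_m)\big)
&&\text{since $D(\infty,S)=S$}\\
&=\big(D(D(\uA_{m-1},S),S_m),\,S_m\big)
&&\text{by Lemma \ref{basic}(ii).}
\end{align*}
By induction $D(\uA_{m-1},S)\isd\uA_{m-1}$, and both are independent of $S_m$.
So the last line has the law of $\big(D(\uA_{m-1},S_m),S_m\big)=\uA_m$.
$\hfill\square$

\section{Proof of interchangeability}\label{interproof}

Let $I$ be a finite interval of slots, and let $a,b\in\NN^I$ be the services
offered by the first and second servers of a tandem. Encode $(a,b)$ as a word
divided into slots, in which slot $n$ holds $a(n)$ opening brackets followed by
$b(n)$ closing brackets. The tandem can be run by reading the word from left to
right, admitting the arrivals at the start of each slot. An opening bracket
moves one customer from the first queue to the second, and a closing bracket
makes one customer leave the second. A bracket \textit{fails}, and does
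nothing, if the queue it serves is empty.

Still reading from left to right, match each closing bracket to the most recent
opening bracket not yet matched, if there is one. This rule has the following
immediate properties:
\begin{itemize}
\item[(M1)] no unmatched bracket is enclosed by a matched pair;
\item[(M2)] no unmatched opening bracket precedes an unmatched closing bracket.
\end{itemize}
Also, deleting an unmatched bracket leaves the matched pairs as they were.

\begin{lemma}\label{deletion}
Start the tandem empty at the beginning of $I$, with any finite arrivals.
Deleting the unmatched brackets does not change the number of departures from
the second queue in any slot.
\end{lemma}

\noindent\textit{Proof:}
It suffices to delete one of them. By induction along the word, the length of
the second queue never exceeds the number of opening brackets read but not yet
matched. So an unmatched closing bracket fails, and can be deleted.

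Now take an unmatched opening bracket, which we may suppose does not fail, and
compare the runs with and without it. Just afterwards, their queue lengths have
the form $(i,j+1)$ and $(i+1,j)$. This form is preserved by arrivals, and by
brackets which succeed in both runs. By (M1) and (M2), every closing bracket in
the rest of the word has its partner in the rest of the word. So none of them
can fail in either run until one of the remaining opening brackets has failed.
But the first opening bracket to fail in either run meets states $(0,j+1)$ and
$(1,j)$ for some $j$, and makes them equal. Hence the two runs have the same
departures throughout. $\hfill\square$

\medskip

Write $|a|=\sum_n a(n)$, and let $N(a,b)$ be the total number of non-zero
entries of $a$ and $b$.

\begin{lemma}\label{involution}
There is an involution $(a,b)\mapsto(\ta,\tb)$ of $\NN^I\times\NN^I$ which
preserves the matched brackets in every slot, and satisfies
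\[
|\ta|=|b|,\qquad|\tb|=|a|,\qquad N(\ta,\tb)=N(a,b).
\]
\end{lemma}

\noindent\textit{Proof:}
Cut $I$ into \textit{blocks} at every boundary between slots which is not
straddled by a matched pair. The matched brackets of a block, kept in their
slots, form its \textit{core}.

An unmatched opening bracket lies in the first slot of its block, ahead of the
core. Otherwise some pair would straddle the left boundary of its slot or open
before it in that slot, and would enclose it, contrary to (M1). Symmetrically,
an unmatched closing bracket lies in the last slot of its block, after the
core. By (M2) no block has both kinds. So a block is determined by its core and
its \textit{excess}, the number of its opening brackets minus the number of its
closing brackets.

By (M2), all negative excesses precede all positive ones. Conversely, choose
any excesses with this property, and attach the corresponding brackets to the
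given cores. Each core is still matched within itself, and the attached
brackets, which read $\cl\cdots\cl\op\cdots\op$, stay unmatched. So the new word
has the same blocks and cores.

Let $e_1,\dots,e_\ell$ be the non-zero excesses, from left to right. Define
$(\ta,\tb)$ by giving those same $\ell$ blocks, from left to right, the
excesses
\begin{equation}\label{reverse}
-e_\ell,\ \dots,\ -e_1.
\end{equation}
The negative terms still come first. So blocks and cores are preserved, and the
map is an involution. It exchanges the numbers of unmatched opening and closing
brackets, whence $|\ta|=|b|$ and $|\tb|=|a|$.

Finally consider the contribution of a block to $N$. A non-empty core has an
opening bracket in the first slot of the block and a closing bracket in the
last, so the contribution does not depend on the excess. A block with empty
core is a single slot, which contributes $1$ if its excess is non-zero and $0$
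otherwise. In both cases (\ref{reverse}) leaves the contribution unchanged.
$\hfill\square$

\medskip

For example, with the matched brackets underlined,
\[
\begin{array}{c|c|c|c|c|c}
\text{slot}&1&2&3&4&5\\ \hline
(a,b)&\cl\cl&\underline{\op}&\underline{\cl}\cl&\underline{\op\cl}&\op\\[3pt]
(\ta,\tb)&\cl&\op\underline{\op}&\underline{\cl}&\underline{\op\cl}&\op\op
\end{array}
\]
The blocks are $\{1\},\{2,3\},\{4\},\{5\}$, and their excesses $-2,-1,0,1$
become $-1,1,0,2$.

\medskip

\noindent\textit{Proof of Theorem \ref{interthm}:}
Suppose first that $c<\infty$. By (\ref{weight}), there are constants $K,x,y$
such that
\[
\PP(S|_I=a,\ S'|_I=b)=K\,c^{N(a,b)}\,x^{|a|}\,y^{|b|}
\]
for all $a,b\in\NN^I$. Hence Lemma \ref{involution} gives
\begin{equation}\label{swap}
\PP(S|_I=a,\ S'|_I=b)=\PP(S'|_I=\ta,\ S|_I=\tb).
\end{equation}
Letting $c\to\infty$ with $\mu$ and $\mu'$ fixed shows that (\ref{swap}) also
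holds for $c=\infty$. So on $I$ the involution carries the law of $(S,S')$ to
that of $(S',S)$. It does not involve the arrivals, and by Lemma
\ref{deletion} it preserves the output of an initially empty tandem for all
finite arrival sequences at once.

Let $\uA^{(k)}$ be obtained from $\uA$ by capping every entry at $k$ and
setting the entries before slot $-k$ to zero. With these arrivals both queues
are empty until slot $-k$. Taking $I=\{-k,\dots,n\}$ with $n$ arbitrary, we
conclude that
\[
D(D(\uA^{(k)},S),S')\isd D(D(\uA^{(k)},S'),S),
\]
jointly in all coordinates. As $k\to\infty$ we have $\uA^{(k)}\uparrow\uA$. By
Lemma \ref{basic}(i), applied to each queue in turn, the two sides converge
pointwise to the two processes in the theorem, which therefore have the same
law. $\hfill\square$

\section{Examples and remarks}\label{examples}

\subsection{Discrete time}

The case $m=1$ of Theorem \ref{main} is the output theorem of \cite{Martin}.
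The value $c=1$ gives geometric batches on $\{0,1,\dots\}$. The value
$c=\infty$ gives Bernoulli batches when the mean is at most $1$, and geometric
batches on $\{1,2,\dots\}$ when it is greater.

The same involution serves for every value of $c$. In fact the last paragraph
of the proof of Lemma \ref{involution} shows that it preserves the number of
non-empty batches in each slot separately. So Theorem \ref{interthm} remains
true for independent batches with
$\PP(S(n)=k)\propto c_n^{\mathbf{1}\{k>0\}}x^k$ and
$\PP(S'(n)=k)\propto c_n^{\mathbf{1}\{k>0\}}y^k$, for any $x,y\in[0,1)$ and any
sequence $c_n\in(0,\infty)$.

\subsection{Continuous time}

The proof also applies directly to Poisson servers. Regard $A$ and $S$ as
counting measures. A point $t$ of $S$ is a departure exactly when
$A[u,t]\geq S[u,t]$ for some $u\leq t$, and $\infty$ now stands for infinitely
many arrivals at each integer time. Lemma \ref{basic}(i) follows from this
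description. So does Lemma \ref{basic}(ii), since a non-degenerate random walk
with non-negative mean is unbounded above.

On a bounded interval, condition on the superposition of $S$ and $S'$, and make
each of its points a slot, which receives the arrivals since the previous
point. Each slot holds one bracket, which is an opening bracket with
probability $\mu/(\mu+\mu')$, independently of the others. Every unmatched
bracket is then a block by itself, and (\ref{reverse}) is the map
$\cl^i\op^j\mapsto\cl^j\op^i$ of Section \ref{guide}. It keeps one bracket in
each slot and exchanges the totals, which gives (\ref{swap}) under the
conditional law. The truncation and the induction are unchanged.

The examples with exponential batches and Brownian services are scaling limits
of the discrete model; for these we refer to \cite[Section 9]{MP}.

\end{document}
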